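\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\G}{\mathcal G}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dn}{\mathrm d}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}

\title{Edwards--Wilkinson fluctuations in 2D stochastic heat systems:\\ a sharp criterion and a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider systems of 2D stochastic heat equations with logarithmically attenuated noise. Dunlap and Graham proved Edwards--Wilkinson fluctuations when the nonlinearity has subcritical growth and an associated forward-backward SDE has a Lipschitz root decoupling function. We replace the second hypothesis by a weak uniqueness property, which is necessary and sufficient for the limit to be universal. We deduce that subcritical growth alone suffices for nondegenerate H\"older systems, and hence for an open dense set of Lipschitz systems. It does not suffice in general: we give a Lipschitz system of sublinear growth whose fluctuations have no Gaussian limit point.
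\end{abstract}

\section{Introduction}

We consider the system
\begin{equation}\label{SHE}
\dn u_t(x)=\tfrac12\Delta u_t(x)\dd t+\gamma\,\sigma(u_t(x))\dd W^\rho_t(x),\qquad t>0,\ x\in\R^2,
\end{equation}
as $\rho\to0$. The field $u=u^\rho$ has $m$ components, and $u_0\in L^\infty$ is deterministic and independent of $\rho$. Write $G_t(x)=(2\pi t)^{-1}e^{-|x|^2/2t}$, $\G_tf=G_t*f$, and $\bar u_t=\G_tu_0$. The noise is $\dn W^\rho=\G_\rho\dn W$, where $\dn W$ is an $\R^m$-valued spacetime white noise for a filtration $(\mathscr F_t)$. The coupling is
\[
\gamma=(4\pi/L)^{1/2},\qquad L=\log(1+1/\rho).
\]
Matrices carry the Frobenius norm, $\jb b=(1+|b|^2)^{1/2}$, and $\|\cdot\|_p$ is the norm of $L^p(\Omega)$. Throughout, $\sigma$ is a \emph{continuous} map from $\R^m$ to the nonnegative symmetric $m\times m$ matrices, with $|\sigma(b)|\le C\jb b$. A mild solution of \eqref{SHE} is a predictable field with
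\[
u_t(x)=\bar u_t(x)+\gamma\int_0^t\!\!\int\G_\rho[G_{t-s}(x-\cdot)\sigma(u_s)](y)\,W(\dn s,\dn y)
\]
whose moments, for fixed $\rho$, are bounded on bounded time intervals. For Lipschitz $\sigma$ there is exactly one.

Gaussian fluctuations for the linear equation, below its phase transition, are due to Caravenna, Sun, and Zygouras \cite{CSZ}. Dunlap and Gu \cite{DGu} described the pointwise law in the nonlinear case by the forward-backward SDE
\begin{equation}\label{FBSDE}
\dn Z_q=\E[\sigma^2(Z_1)\mid\mathscr G_q]^{1/2}\dd B_q,\qquad q\in[0,1],
\end{equation}
and Tao \cite{Tao} obtained Edwards--Wilkinson fluctuations for small $\operatorname{Lip}\sigma$. The closest work to ours is that of Dunlap and Graham \cite{DGew}. Building on \cite{DGpt}, they treat Lipschitz systems under two hypotheses. The first is the growth bound
\begin{equation}\tag{G}\label{G}
\limsup_{|b|\to\infty}|\sigma(b)|/|b|<1.
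\end{equation}
The second, written $Q_{\mathrm{FBSDE}}(\sigma)>1$ there, implies the following regularity.
\begin{enumerate}
\item[(R)] There is a continuous nonnegative matrix function $J_q(b)$ on $[0,1]\times\R^m$, uniformly Lipschitz in $b$, such that $J_Q(b)^2=\E\sigma^2(\Gamma_Q)$ whenever $Q\le1$, $\Gamma_0=b$, and $\dn\Gamma_q=J_{Q-q}(\Gamma_q)\dd B_q$.
\end{enumerate}
This holds if $\operatorname{Lip}\sigma<1$. Further criteria are given in \cite{DGpde} for $m=1$, while \cite{DGpt} leaves such criteria open for systems. The recent work \cite{CD} on long-range noise also relies on a Lipschitz root decoupling function. In \cite{DGpt} the phase transition is attributed to growth rather than regularity. It is thus natural to ask whether \eqref{G} alone gives Edwards--Wilkinson fluctuations for every system, and if not, what should replace (R). We answer both questions.

\begin{definition}
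A \emph{weak solution} of \eqref{FBSDE} from $b$ is a continuous martingale $(Z_q)_{q\in[0,1]}$, for some filtration $(\mathscr G_q)$, such that $Z_0=b$, $\E|Z_1|^\ell<\infty$ for some $\ell>2$, and
\begin{equation}\label{weak}
\E[(Z_r-Z_q)^{\otimes2}\mid\mathscr G_q]=(r-q)\,\E[\sigma^2(Z_1)\mid\mathscr G_q]\qquad\text{for }q<r.
\end{equation}
We call $\sigma$ \emph{determinate} if, for each $b$, all weak solutions from $b$ give the same values
\[
\bar J(b)=\E\sigma(Z_1)\quad\text{and}\quad H(b)=\E\sigma^2(Z_1).
\]
\end{definition}

Condition \eqref{weak} says that $\dn[Z]_q=Y_q\dd q$ with $Y_q=\E[\sigma^2(Z_1)\mid\mathscr G_q]$, so \eqref{FBSDE} holds on an extension of the probability space. Related notions appear in \cite{AM,DeG,MZZ}. The laws of weak solutions with $\E|Z_1|^\ell\le n$ form a compact set. Hence $\bar J$ and $H$ have $\sigma$-compact graphs and are Borel; we set them to zero where no weak solution exists.

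As in \cite{DGew}, we treat a whole class of models at once. For a predictable field $v=v^\rho$ with data $v_0\in L^\infty$ as above, let
\[
(\T v)_t(x)=\bar v_t(x)+\gamma\int_0^t\!\!\int G_{t-s+\rho}(x-y)\sigma(v_s(y))\,W(\dn s,\dn y).
\]
The probability space may depend on $\rho$ and may carry further randomness. We call $v$ an \emph{approximate mild solution} if
\begin{enumerate}
\item[(H1)] for some $\ell>2$ and all $t_0$, $\limsup_{\rho\to0}\sup_{t\le t_0,\,x}\|v_t(x)\|_\ell<\infty$;
\item[(H2)] $\|(\T v-v)_t(x)\|_2\to0$ for each $t>0$ and $x\in\R^2$;
\item[(H3)] $\|\gamma^{-1}\int\psi\cdot(\T v-v)\|_2\to0$ for each $\psi\in C_c^\infty(\R_+\times\R^2;\R^m)$.
\end{enumerate}
These are the conditions of \cite{DGew}, except that we require no uniformity in (H2). Given bounded deterministic symmetric matrix fields $\mathsf J,\mathsf H$ with $\mathsf H\ge\mathsf J^2$, let
\[
\dn\U_t=\tfrac12\Delta\U_t\dd t+\mathsf J_t\dd W_t+(\mathsf H_t-\mathsf J_t^2)^{1/2}\dd\widetilde W_t,\qquad\U_0=0,
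\]
where $\widetilde W$ is an independent copy of $W$. We say that $v$ has \emph{Edwards--Wilkinson fluctuations with coefficients $(\mathsf J,\mathsf H)$} if, for all test functions $\psi$ and $\chi$,
\begin{equation}\label{EW}
\Big(\gamma^{-1}\!\int\psi\cdot(v-\bar v),\ \int\chi\cdot\dn W\Big)\Longrightarrow\Big(\int\psi\cdot\U,\ \int\chi\cdot\dn W\Big).
\end{equation}
This extends to $\chi\in L^2$ by density, so it includes the joint convergence in \cite{DGew}.

\begin{theorem}\label{thm:iff}
\begin{enumerate}
\item[\rm(i)] If $\sigma$ is determinate, every approximate mild solution has Edwards--Wilkinson fluctuations with coefficients $(\bar J\circ\bar v,H\circ\bar v)$.
\item[\rm(ii)] For any $\sigma$ and any weak solution $Z$ from $b$, there is an approximate mild solution with $v_0\equiv b$ that has Edwards--Wilkinson fluctuations with coefficients $(\E\sigma(Z_1),\E\sigma^2(Z_1))$.
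\end{enumerate}
Thus approximate mild solutions with equal data always share a limit in \eqref{EW} if and only if $\sigma$ is determinate.
\end{theorem}

We next return to \eqref{SHE}. Call $\sigma$ \emph{nondegenerate} if there are $\nu\in[0,1]$, $\alpha\in(0,1]$, and $K\ge1$ such that, for all $b$ and $b'$,
\begin{equation}\label{ND}
K^{-1}\jb b^\nu I\le\sigma(b)\le K\jb b^\nu I,\qquad|\sigma(b)-\sigma(b')|\le K(|b-b'|^\alpha+|b-b'|).
\end{equation}

\begin{theorem}\label{thm:main}
Assume \eqref{G}. If $\sigma$ is determinate, every mild solution of \eqref{SHE} has Edwards--Wilkinson fluctuations with coefficients $(\bar J\circ\bar u,H\circ\bar u)$. Moreover, $\sigma$ is determinate if it satisfies {\rm(R)}, or if it is nondegenerate.
\end{theorem}

The case (R) recovers the main theorem of \cite{DGew}. The nondegenerate case needs no smallness and no Lipschitz continuity, and when $\nu<1$ it applies to every positive multiple of $\sigma$. It is also generic. Among Lipschitz $\sigma$ satisfying \eqref{G}, those bounded below by a positive multiple of $\jb bI$ are open and dense for the norm $\sup_b|\sigma(b)|/\jb b$, as one sees by adding $\delta\jb bI$. The exceptional set is not empty.

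\begin{theorem}\label{thm:counter}
For $m=4$, there are a Lipschitz diagonal $\sigma$ with $|\sigma(b)|\le C\jb b^{9/10}$, bounded data $u_0$, a test function $\psi$, and $c>0$ with the following property. If $u$ solves \eqref{SHE}, the variables $\Xi=\gamma^{-1}\int\psi\cdot(u-\bar u)$ are tight, and for all small $\rho$,
\[
\P(\Xi=0)\ge c\quad\text{and}\quad\P(|\Xi|\ge1)\ge c.
\]
In particular, no subsequence of $\Xi$ has a Gaussian limit, degenerate or not.
\end{theorem}

We do not identify the limit in this example, nor the least $m$ for which such examples exist. Note also that the necessity in Theorem~\ref{thm:iff} concerns universality. It does not exclude convergence of the single model \eqref{SHE} for an indeterminate $\sigma$.

As in \cite{DGew}, the martingale central limit theorem reduces \eqref{EW} to the concentration of averages of $\sigma(v)$ and $\sigma^2(v)$; see also \cite{NN}. The proof of concentration in \cite{DGew} uses spatial decorrelation from \cite{DGpt}, which depends on (R). We use no decorrelation. Instead we observe the multiscale martingale of \cite{DGu,DGpt} at a \emph{random} spacetime point. Its quadratic variation is a local average of $\sigma^2(v)$, and a small shift of the point removes this average. Every limit therefore satisfies \eqref{weak}. The device is in the spirit of the block estimates of hydrodynamic theory \cite{GPV}.

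The counterexample exploits an instability. The scalar flow $\partial_qH=\frac12H\partial_b^2H$ associated with \eqref{FBSDE} can lose regularity at a zero of $H$ \cite{DGpde}, and isolated zeros can disappear \cite{Ughi}. We show that a forcing of size $1/L$ is enough to trigger this in the SPDE. A macroscopic Gaussian fluctuation of one component, which has size $L^{-1/2}$, can then decide whether another component fluctuates at all.

\section{Concentration}

Constants $C$ do not depend on $\rho$, which is always small. Set $\tau(q)=\rho^q-\rho$ and $\kappa=\log(1/\rho)/L$, so that $\kappa\to1$. Let $\Sigma$ be a predictable symmetric matrix field that vanishes for $s\le0$ and satisfies the bound in (H1). For $q\in[0,1]$, define
\[
I^{t,x}_q=\gamma\int_{-\infty}^{t-\tau(q)}\!\!\int G_{t-s+\rho}(x-y)\Sigma_s(y)\,W(\dn s,\dn y).
\]
This is a continuous martingale in $q$ for the filtration $(\mathscr F_{t-\tau(q)})$. Since $G_r^2=(4\pi r)^{-1}G_{r/2}$,
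\begin{equation}\label{QV}
\dn[I^{t,x}]_q=\kappa A^{t,x}_q\dd q,\qquad A^{t,x}_q=\G_{\rho^q/2}[\Sigma^2_{t-\tau(q)}](x).
\end{equation}

\begin{lemma}\label{lem:basic}
For bounded $t$ and $t'$, we have $\|I_0^{t,x}\|_2\le C\gamma$, $\|I_r^{t,x}-I_q^{t,x}\|_\ell\le C|r-q|^{1/2}$, and
\begin{equation}\label{slow}
\|I_q^{t,x}-I_q^{t',x'}\|_2^2\le C\rho^{-q}\big(|t-t'|+|x-x'|^2\big).
\end{equation}
\end{lemma}

\begin{proof}
The first two bounds follow from It\^o's isometry, \eqref{QV}, and the Burkholder--Davis--Gundy inequality. For the third, take $t'\le t$. Times in $[t'-\tau(q),t-\tau(q)]$ contribute at most $C\rho^{-q}|t-t'|$. For earlier times, use
\begin{equation}\label{kernel}
\|G_r-G_{r+h}(\cdot+y)\|_{L^2}^2\le Cr^{-2}(h+|y|^2),\qquad h\ge0,
\end{equation}
and integrate over $r\ge\rho^q$.
\end{proof}

Now fix a smooth probability density $\phi$ with compact support in $(0,\infty)\times\R^2$. Let $P=(T,\xi)$ have density $\phi$, and let $N$ be a standard Gaussian in $\R^2$, independent of each other and of all else. For $p>0$, put
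\[
P_p=\big(T-\tau(p),\ \xi+(\rho^p/2)^{1/2}N\big).
\]
The densities of $P$ and $P_p$ differ by $O(\rho^{p/2})$ in $L^1$. For random fields $\Theta$ and $a$, we have $\E[\Theta(P)\G_{\rho^p/2}a_{T-\tau(p)}(\xi)]=\E[\Theta(P)a(P_p)]$. Comparing first with $\E[\Theta(P_p)a(P_p)]$, we obtain
\begin{multline}\label{shift}
\big|\E[\Theta(P)\,\G_{\rho^p/2}a_{T-\tau(p)}(\xi)]-\E[\Theta(P)a(P)]\big|\\
\le\E\big[|\Theta(P)-\Theta(P_p)|\,|a(P_p)|\big]+C\rho^{p/2}\sup|\Theta|\,\sup\E|a|.
\end{multline}

Let $v$ be an approximate mild solution. Take $\Sigma=\sigma(v)$ and $Z^{t,x}=\bar v_t(x)+I^{t,x}$, so that $Z_1^{t,x}=(\T v)_t(x)$.

\begin{proposition}\label{prop:limit}
Let $\zeta_t=\zeta^\rho_t$ be adapted, with $|\zeta_t|\le1$ and $\E|\zeta_t-\zeta_s|\le C|t-s|$. Then $(P,\zeta_T,Z^P,v(P))$ is tight. Every limit point has the form $(P,\zeta,Z,Z_1)$, where, conditionally on $(P,\zeta)$, the process $Z$ is almost surely a weak solution from $\bar v(P)$.
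\end{proposition}

\begin{proof}
Lemma~\ref{lem:basic} gives tightness in the uniform topology, and shows that $Z_0=\bar v(P)$ and $\E|Z_1|^\ell<\infty$. By (H1), (H2), and bounded convergence, $\|Z_1^P-v(P)\|_2\to0$.

Fix $0<q<r\le1$, times $q_i\le q$, and a bounded Lipschitz function $g$. Set
\[
\Theta(t,x)=g\big(t,x,\zeta_{t-\tau(q)},Z^{t,x}_{q_1},\dots,Z^{t,x}_{q_k}\big).
\]
This is $\mathscr F_{t-\tau(q)}$-measurable. Hence $\E[\Theta(P)(Z_r^P-Z_q^P)]=0$ and
\[
\E[\Theta(P)(Z^P_r-Z^P_q)^{\otimes2}]=\kappa\int_q^r\E[\Theta(P)A^P_p]\dd p.
\]
For $p>q$, \eqref{slow} shows that $\Theta(P)-\Theta(P_p)\to0$ in probability. The field $a=\sigma^2(v)$ is uniformly integrable by (H1). So \eqref{shift} and bounded convergence show that the right side equals $(r-q)\E[\Theta(P)\sigma^2(v(P))]+o(1)$.

Both identities pass to the limit by uniform integrability. Use them for rational times and a countable determining family of $g$, and condition on $(P,\zeta)$. We find that $Z$ is almost surely a martingale satisfying \eqref{weak} in its own filtration at positive rational times. Continuity extends this to all times.
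\end{proof}

\begin{proposition}\label{prop:conc}
Let $\sigma$ be determinate. Then $\bar J\circ\bar v$ and $H\circ\bar v$ are essentially bounded on bounded time intervals. With $\mathsf J=\bar J\circ\bar v$ and $\mathsf H=H\circ\bar v$, every $t_0>0$ and $\phi\in L^1([0,t_0]\times\R^2)$ satisfy
\begin{equation}\label{conc}
\E\Big|\int\phi\,(\sigma(v)-\mathsf J)\Big|+\E\Big|\int\phi\,(\sigma^2(v)-\mathsf H)\Big|\to0.
\end{equation}
\end{proposition}

\begin{proof}
Let $f$ be an entry of $\sigma$ or $\sigma^2$, and let $F$ be the corresponding entry of $\mathsf J$ or $\mathsf H$. Take $\phi$ and $P$ as above. In any limit point from Proposition~\ref{prop:limit}, determinacy gives $\E[f(Z_1)\mid P,\zeta]=F(P)$. In particular, $F(P)$ is integrable. Since the law of $P$ does not depend on $\rho$, we may approximate $F$ in $L^1(\phi)$ by continuous functions and conclude that
\begin{equation}\label{tested}
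\E\big[\zeta_T\big(f(v(P))-F(P)\big)\big]\to0.
\end{equation}
The choice $\zeta\equiv1$ and (H1) give $|\int\phi F|\le C(t_0)$ for all such $\phi$ supported before time $t_0$. So $F$ is essentially bounded there.

Now let $D_t=\int_0^t\!\int\phi\,(f(v)-F)$, and choose $\zeta_t=\tanh D_t$. By the chain rule, the left side of \eqref{tested} is exactly $\E\log\cosh D_\infty$. Hence $\E|D_\infty|\to0$. Linearity, density, and (H1) extend this to $\phi\in L^1$.
\end{proof}

We close the section by checking (H1)--(H3) for \eqref{SHE}. For Lipschitz $\sigma$, the corresponding estimates are in \cite{DGpt,DGew}. Under \eqref{G}, we fix $M$ and $\beta\in(0,1)$ with $|\sigma(b)|^2\le M+\beta^2|b|^2$.

\begin{proposition}\label{prop:exact}
Under \eqref{G}, every mild solution of \eqref{SHE} is an approximate mild solution. Moreover, {\rm(H1)} holds for each $\ell\ge2$ with $(\ell-1)\beta^2<1$. For such $\ell$ and bounded $s$,
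\begin{equation}\label{incr}
\|u_s(y)-u_s(z)\|_\ell\le C|y-z|s^{-1/2}+C\gamma\big(1+|y-z|\rho^{-1/2}\big).
\end{equation}
\end{proposition}

\begin{proof}
For a continuous martingale $X$, It\^o's formula and H\"older's inequality give
\[
\|X_t\|_\ell^2\le\|X_0\|_\ell^2+(\ell-1)\int_0^t\|\tr\dn[X]_s/\dn s\|_{\ell/2}\dd s.
\]
Let $S=\sup_{t\le t_0,x}\|u_t(x)\|_\ell$. For a deterministic kernel $k$, Minkowski's inequality bounds the $L^{\ell/2}(\Omega)$ norm of $\int|\G_\rho[k\sigma(u_s)]|^2$ by $(M+\beta^2S^2)\|\G_\rho|k|\|_{L^2}^2$. Taking $X_s=\G_{t-s}u_s(x)$, we get
\[
S^2\le\|u_0\|_{L^\infty}^2+(\ell-1)\frac{\log(1+t_0/\rho)}{L}(M+\beta^2S^2).
\]
The fraction tends to $1$, which proves (H1). For \eqref{incr}, use $k=G_r(y-\cdot)-G_r(z-\cdot)$. The squared norm $\|\G_\rho|k|\|^2_{L^2}$ is at most $C/\rho$ for $r\le\rho$, and at most $C|y-z|^2r^{-2}$ for $r\ge\rho$ by \eqref{kernel}. Integration in $r$ gives the second term in \eqref{incr}, and $\bar u$ gives the first.

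Up to sign, the quantities in (H2) and (H3) are stochastic integrals of
\[
\int G_\rho(y-z)\,[\sigma(u_s(z))-\sigma(u_s(y))]\,k_s(z)\dd z,
\]
with $k_s=\gamma G_{t-s}(x-\cdot)$ and $k_s=\int_s^\infty\G_{t-s}\psi_t\dd t$, respectively. In both cases $\int\|\G_\rho|k_s|\|_{L^2}^2\dd s\le C$, and a short interval $[0,s_0]$ contributes at most $Cs_0$. Split the remaining integral at $|y-z|=R\sqrt\rho$. In the inner region the bracket tends to zero in $L^2(\Omega)$ uniformly, by \eqref{incr}, (H1), and the continuity of $\sigma$. In the outer region, $G_\rho\le2e^{-R^2/4}G_{2\rho}$. Thus the second moment is at most $Cs_0+Ce^{-R^2/2}+o(1)$. Let $s_0\to0$ and $R\to\infty$.
\end{proof}

\section{The martingale argument}

\begin{proposition}\label{prop:clt}
If an approximate mild solution satisfies \eqref{conc}, then it satisfies \eqref{EW}.
\end{proposition}

\begin{proof}
Let $\Psi_s=\int_s^\infty\G_{t-s}\psi_t\dd t$. By stochastic Fubini,
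\[
\gamma^{-1}\int\psi\cdot(\T v-\bar v)=\int\big(\sigma(v)\G_\rho\Psi\big)\cdot\dn W.
\]
We may replace $\T v$ by $v$ using (H3), and $\G_\rho\Psi$ by $\Psi$ using (H1). So the sum of the two coordinates on the left of \eqref{EW} is, up to $o(1)$ in $L^2$, the terminal value of
\[
X_t=\int_0^t\!\!\int(\sigma(v)\Psi+\chi)\cdot\dn W.
\]
By \eqref{conc}, for each $t$,
\[
[X]_t\to\int_0^t\!\!\int\big(\Psi\cdot\mathsf H\Psi+2\chi\cdot\mathsf J\Psi+|\chi|^2\big)\quad\text{in probability.}
\]
A sequence of continuous martingales whose brackets have a continuous deterministic limit converges to the Gaussian martingale with that bracket \cite[Theorem VIII.3.11]{JS}. Here the terminal variance is that of $\int\psi\cdot\U+\int\chi\cdot\dn W$. Since $\psi$ and $\chi$ are arbitrary, \eqref{EW} follows.
\end{proof}

Propositions~\ref{prop:conc} and~\ref{prop:clt} prove Theorem~\ref{thm:iff}(i). With Proposition~\ref{prop:exact}, they also prove the first claim of Theorem~\ref{thm:main}.

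\section{Determinacy}

The next two propositions complete the proof of Theorem~\ref{thm:main}. In both, $Z$ is a weak solution and $Y_q=\E[\sigma^2(Z_1)\mid\mathscr G_q]$.

\begin{proposition}
Under {\rm(R)}, the law of $Z$ is determined by $Z_0$.
\end{proposition}

\begin{proof}
Write $\dn Z=Y^{1/2}\dd B$, and let $e(q)=\E|Y_q^{1/2}-J_{1-q}(Z_q)|^2$, a bounded function. Fix $q$, and solve $\dn\Gamma_r=J_{1-r}(\Gamma_r)\dd B_r$ on $[q,1]$ with $\Gamma_q=Z_q$. Gr\"onwall's inequality gives $\E|Z_1-\Gamma_1|^2\le C\int_q^1e$. By (R), $\E[\sigma^2(\Gamma_1)\mid\mathscr G_q]=J_{1-q}(Z_q)^2$.

The map $S\mapsto(S^*S)^{1/2}$ is $\sqrt2$-Lipschitz in the Hilbert--Schmidt norm \cite{AY}. View random symmetric matrices as operators $\R^m\to L^2(\Omega;\R^m)$. Then
\[
\big|(\E S_1^2)^{1/2}-(\E S_2^2)^{1/2}\big|^2\le2\,\E|S_1-S_2|^2;
\]
compare \cite[Proposition A.2]{DGpt}. Apply this conditionally on $\mathscr G_q$. Since $\sigma=J_0$ is Lipschitz, we get $e(q)\le C\int_q^1e$. So $e\equiv0$, and $Z$ solves an SDE with Lipschitz coefficient.
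\end{proof}

For the nondegenerate case we adapt the PDE approach to forward-backward equations \cite{MPY,Del,DeG} to unbounded coefficients. The quadratic barrier below is the one used in \cite{DGpde}.

\begin{proposition}
Under \eqref{G} and \eqref{ND}, the law of $Z$ is determined by $Z_0$.
\end{proposition}

\begin{proof}
We first construct a continuous matrix function $H_q(b)$ on $[0,1]\times\R^m$ with $H_0=\sigma^2$, $|H_q(b)|\le C\jb b^2$, and
\begin{equation}\label{flow}
\partial_qH=\tfrac12(H:\nabla^2)H,\qquad|\nabla^2H_q|\le Cq^{-1+\eta/2}\qquad(q>0)
\end{equation}
for some $\eta>0$.

Let $\Pi_q(b)=(M+\beta^2|b|^2)/(1-\beta^2q)$. Let $A_q(b)$ be locally H\"older and positive definite, with $\tr A\le\Pi$. For continuous positive definite coefficients of quadratic growth, the martingale problem is well posed and stable under locally uniform limits \cite[Chapters 7, 10, 11]{SV}. Let $\Gamma$ be the diffusion with generator $\frac12A_{Q-q}:\nabla^2$ started at $b$, and set $\Phi(A)_Q(b)=\E\sigma^2(\Gamma_Q)$. Then $\Phi=\Phi(A)$ is continuous and solves $\partial_q\Phi=\frac12(A:\nabla^2)\Phi$ classically for $q>0$, with $\Phi_0=\sigma^2$.

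Since $\partial_q\Pi\ge\frac12A:\nabla^2\Pi$, we have $\tr\Phi_Q(b)\le\E\Pi_0(\Gamma_Q)\le\Pi_Q(b)$. In particular $\E\jb{\Gamma_Q}^2\le C\jb b^2$, while $\E\jb{\Gamma_Q}\ge\jb b$ by convexity. The Jensen and Paley--Zygmund inequalities and \eqref{ND} now give
\begin{equation}\label{twosided}
\Lambda^{-1}\jb b^{2\nu}I\le\Phi_q(b)\le\Lambda\jb b^{2\nu}I,
\end{equation}
where $\Lambda\ge K^2$ depends only on $\sigma$.

Suppose $A$ also satisfies \eqref{twosided}. For $b\in\R^m$, put $w=\jb b^\nu$ and $\Phi^b_q(y)=w^{-2}\Phi_q(b+wy)$, and define $A^b$ likewise. If $|y|\le1/2$, then $\jb{b+wy}$ is comparable to $\jb b$. So on $[0,1]\times B_{1/2}$, each entry of $\Phi^b$ is a bounded solution of a uniformly parabolic equation with coefficient $A^b$. By \eqref{ND}, its initial data are bounded in $C^\alpha$. All constants are uniform in $b$. The Krylov--Safonov estimate, which needs no regularity of the coefficient and holds up to the initial time for H\"older data \cite[Chapter VII]{Lie}, gives
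\begin{equation}\label{holder}
\sup_b\,[\Phi^b]_{C^{\eta/2,\eta}([0,1]\times B_{1/4})}\le\Lambda',
\end{equation}
with $\eta$ and $\Lambda'$ depending only on $\sigma$.

Let $\mathscr K$ be the set of $A$ with $\tr A\le\Pi$ that satisfy \eqref{twosided} and \eqref{holder}. It is convex and compact for locally uniform convergence, and it contains $\Phi(\sigma^2)$. We have shown that $\Phi(\mathscr K)\subset\mathscr K$. The map $\Phi$ is continuous on $\mathscr K$, by stability and uniform fourth moments of $\Gamma$. The Schauder--Tychonoff theorem yields a fixed point $H$. Apply the interior Schauder estimate to $H^b-H^b_q(0)$ on a parabolic cylinder of radius $\sqrt q/4$. By \eqref{holder}, this gives $|\nabla^2H_q(b)|=|\nabla^2H_q^b(0)|\le Cq^{-1+\eta/2}$, which proves \eqref{flow}.

Now let $D_q=Y_q-H_{1-q}(Z_q)$. It\^o's formula and \eqref{flow} give
\[
D_q=\tfrac12\,\E\Big[\int_q^1(D_r:\nabla^2)H_{1-r}(Z_r)\dd r\Bigm|\mathscr G_q\Big].
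\]
Localization is justified because $\E\sup_q|Z_q|^2<\infty$ and $\E|D_r|$ is bounded. Hence
\[
\E|D_q|\le C\int_q^1(1-r)^{-1+\eta/2}\,\E|D_r|\dd r,
\]
and $D=0$ by Gr\"onwall's inequality. So $Z$ solves the well-posed martingale problem for $\frac12H_{1-q}:\nabla^2$.
\end{proof}

\section{The converse}

We now prove Theorem~\ref{thm:iff}(ii). Fix a weak solution $Z$ from $b$ with $Z_1\in L^\ell$. We first approximate it by Brownian functionals. Let $\mathbf B=(B,B')$ be a Brownian motion in $\R^m\times\R$ with natural filtration $(\mathscr B_q)$. For an $\R^m$-valued square-integrable functional $F$ of $\mathbf B$, define
\[
\mathcal E(F)=\Big\|F-b-\int_0^1\E[\sigma^2(F)\mid\mathscr B_q]^{1/2}\dd B_q\Big\|_2.
\]
The Powers--St{\o}rmer inequality gives $|S_1^{1/2}-S_2^{1/2}|^2\le\sqrt m\,|S_1-S_2|$ for nonnegative matrices. Hence $\mathcal E$ is continuous on $L^2$.

\begin{lemma}\label{lem:approx}
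There are bounded Lipschitz functions $F_n$ of finitely many values of $\mathbf B$, at times in $(0,1)$, such that $\mathcal E(F_n)\to0$, $\sup_n\|F_n\|_\ell<\infty$, and $F_n\Rightarrow Z_1$.
\end{lemma}

\begin{proof}
Such functions are dense in $L^\ell$, so it suffices to find arbitrary functionals with these three properties. Write $\dn Z=Y^{1/2}\dd B$ and set
\[
Z^n=b+\sum_{k=1}^{n-1}Y_{(k-1)/n}^{1/2}\big(B_{(k+1)/n}-B_{k/n}\big).
\]
The martingale $Y$ is $L^1$-continuous outside a countable set. So $Z^n\to Z_1$ in $L^2$, and $Z^n$ is bounded in $L^\ell$.

Let $\mathscr H_k\subset\mathscr G_{k/n}$ be generated by $B|_{[0,k/n]}$ and $(Y_{j/n})_{j<k}$. On the space of $\mathbf B$, sample $\hat Y_k$ recursively from the conditional law of $Y_{k/n}$ given these variables, using $B'_{(k+1)/n}-B'_{k/n}$ as the source of randomness. Increments of $B$ after $k/n$ are independent of $\mathscr G_{k/n}$, so $(B,(\hat Y_k))$ has the law of $(B,(Y_{k/n}))$. Let $F_n$ be the resulting copy of $Z^n$. By construction, $\E[\sigma^2(F_n)\mid\mathscr B_{k/n}]$ is the copy of $\E[\sigma^2(Z^n)\mid\mathscr H_k]$.

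Take $k\ge1$ and $q\in[k/n,(k+1)/n]$. Then $\hat Y_{k-1}$ is $\mathscr B_q$-measurable, and Jensen's inequality gives
\begin{align*}
\E\big|\E[\sigma^2(F_n)\mid\mathscr B_q]-\hat Y_{k-1}\big|&\le\E\big|\E[\sigma^2(Z^n)\mid\mathscr H_{k+1}]-Y_{(k-1)/n}\big|\\
&\le\E|\sigma^2(Z^n)-\sigma^2(Z_1)|+\E|Y_{(k+1)/n}-Y_{(k-1)/n}|.
\end{align*}
The integral over $q$ tends to zero. By the Powers--St{\o}rmer inequality, $\mathcal E(F_n)\to0$.
\end{proof}

Fix one such $F$ and $\delta>0$. Take independent white noises $W,W',W''$ on $\R\times\R^2$, of dimensions $m,m,1$. We construct a field $\hat v$, with $\hat v_0\equiv b$. Define $I$ and $A$ as in Section~2 with $\Sigma=\sigma(\hat v)\mathbf1_{t>0}$. Let $\dn I'$ and $\dn I''$ be the analogues of $\dn I$ with $\Sigma$ replaced by the identity at all times, driven by $W'$ and $W''$. Set
\[
B^{t,x}_q=\kappa^{-1/2}\int_0^q(A^{t,x}_p+\delta)^{-1/2}\big(\dn I_p^{t,x}+\sqrt\delta\dd I_p'^{\,t,x}\big),\qquad B'^{\,t,x}_q=\kappa^{-1/2}\int_0^q\dn I''^{\,t,x}_p,
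\]
and $\hat v_t(x)=F(\mathbf B^{t,x})$ for $t>0$. The functional $F$ only uses times $q\le q_*$ for some $q_*<1$. So $\hat v_t$ only uses the field and the noises before $t-\tau(q_*)$, and these formulas define a predictable field recursively. By \eqref{QV} and L\'evy's theorem, each $\mathbf B^{t,x}$ is a standard Brownian motion.

\begin{lemma}\label{lem:lln}
Let $f$ be an entry of $\sigma$ or $\sigma^2$, and write $\E[f(F)\mid\mathscr B_q]=y_q(\mathbf B)$. For $q\in(0,1)$,
\[
\big\|\G_{\rho^q/2}[f(\hat v_{t-\tau(q)})](x)-y_q(\mathbf B^{t,x})\big\|_2\to0,
\]
uniformly in $x$ and locally uniformly in $t>0$.
\end{lemma}

\begin{proof}
Here constants may depend on $F$ and $\delta$; note that $\Sigma$ is bounded. Fix $r<q<p$ and let $s=t-\tau(q)$.

By martingale representation, $f(\hat v_s(z))-y_p(\mathbf B^{s,z})$ is a stochastic integral against $\mathbf B^{s,z}$ over $[p,1]$. On that interval, the cross-variation of $\mathbf B^{s,z}$ and $\mathbf B^{s,z'}$ has density at most $C\exp(-|z-z'|^2/4\rho^p)$. The covariance of the two integrals obeys the same bound. Their average against $G_{\rho^q/2}(x-z)$ therefore has second moment $O(\rho^{p-q})$.

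Next, $y_r$ is a bounded uniformly continuous function of finitely many values of $\mathbf B$ at times at most $r$. Suppose $|z-x|^2\le R\rho^q$. At a given noise time before $s-\tau(r)$, the two matrices $A$ attached to $(s,z)$ and $(t,x)$ differ by $O(\rho^{(q-r)/2})$, since their Gaussian kernels do so in $L^1$. The map $A\mapsto(A+\delta)^{-1/2}$ is Lipschitz. The proof of \eqref{slow} thus shows that $\|\mathbf B^{s,z}_{r'}-\mathbf B^{t,x}_{r'}\|_2\to0$ for $r'\le r$. Hence $\|y_r(\mathbf B^{s,z})-y_r(\mathbf B^{t,x})\|_2\to0$, uniformly in such $z$.

Letting $R\to\infty$, we see that the $\limsup$ of the norm in the lemma is at most $\|y_p-y_r\|_2+\|y_q-y_r\|_2$. This vanishes as $r,p\to q$, because Brownian martingales are continuous.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iff}{\rm(ii)}]
We have $\T\hat v=b+I_1$ and $\dn I=\kappa^{1/2}(A+\delta)^{1/2}\dd B-\sqrt\delta\dd I'$. Lemmas~\ref{lem:basic} and~\ref{lem:lln} give
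\[
\limsup_{\rho\to0}\,\sup_x\|(\T\hat v-\hat v)_t(x)\|_2\le\mathcal E(F)+2\sqrt{m\delta},
\]
locally uniformly in $t>0$. Also $y_q\to\E f(F)$ in $L^2$ as $q\to0$. So Lemma~\ref{lem:lln} implies that $\int\phi f(\hat v)\to\E f(F)\int\phi$ in $L^1(\Omega)$ for each test function $\phi$.

Now take $F=F_n$ and $\delta=1/n$, with $n=n(\rho)\to\infty$ sufficiently slowly. Then $\hat v$ satisfies (H1), and $\sup_x\|(\T\hat v-\hat v)_t(x)\|_2\to0$ locally uniformly in $t>0$. Moreover, $\hat v$ satisfies \eqref{conc} with $\mathsf J=\E\sigma(Z_1)$ and $\mathsf H=\E\sigma^2(Z_1)$, first for a countable dense set of $\phi$ and then for all.

Finally, put $v=\T\hat v$. It satisfies (H1) by the Burkholder--Davis--Gundy inequality. Thus $\sup_x\|\sigma(v_t(x))-\sigma(\hat v_t(x))\|_2$ is bounded on bounded time intervals and tends to zero locally uniformly in $t>0$. This transfers \eqref{conc} to $v$. Since $\T v-v=\T v-\T\hat v$, it also gives (H2) and (H3) by It\^o's isometry. Proposition~\ref{prop:clt} completes the proof.
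\end{proof}

\section{Non-Gaussian fluctuations}

In this section we prove Theorem~\ref{thm:counter}. Write $u=(z^1,z^2,w,v)$, let $\theta=1/10$, and take $\sigma=\operatorname{diag}(0,0,d,f)$, where
\begin{gather*}
d=\min\{(z^1-0.95)_+,1\},\qquad f=200\,(e^2+v^2)^{1/2}\jb v^{-\theta},\\
e=\min\{w_+,\ (z^1\wedge z^2-0.1)_+,\ 1\}.
\end{gather*}
This is Lipschitz and has the required growth. Let $u_0=(\mathbf1_{|x|<1},\mathbf1_{|x|>2},0,0)$. We regard $d$, $e$, and $f$ as fields on spacetime. We may take $\beta$ arbitrarily small in Proposition~\ref{prop:exact}, so (H1) and \eqref{incr} hold for every $\ell$.

The components $z^1,z^2$ are deterministic, and $z^1+z^2\le1$. The set $\mathcal O=\{z^1\wedge z^2>0.1\}$ has compact closure in $(0,\infty)\times\R^2$. It contains $(1,0)$, where $z^1=1-\exp(-1/2)$ and $z^2=\exp(-2)$. The field $e$ vanishes outside $\mathcal O$. The field $d$ has bounded support, vanishes near $\overline{\mathcal O}$, and is nonzero at arbitrarily small times.

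\begin{lemma}\label{lem:events}
The events $E_\pm=\{\pm w\ge\gamma\text{ on }\mathcal O\}$ have probability bounded below as $\rho\to0$.
\end{lemma}

\begin{proof}
The Gaussian field $V=w/\gamma$ is the integral of $\G_\rho[G_{t-s}(x-\cdot)d_s]$ against $W^3$. Near $\overline{\mathcal O}$ this kernel is smooth in $(t,x)$, with derivatives bounded in $L^2$ uniformly in $\rho$. By Sobolev embedding, $\E\sup_{\mathcal O}|V|\le C$. Let $N_0$ be the standard Gaussian $\|d\|_{L^2}^{-1}\int d\dd W^3$. Uniformly on $\mathcal O$,
\[
k(t,x):=\E[N_0V_t(x)]\to\|d\|_{L^2}^{-1}\int_0^t\G_{t-s}[d_s^2](x)\dd s\ge c>0.
\]
The field $V-N_0k$ is independent of $N_0$, and its supremum on $\mathcal O$ is tight. Taking $\pm N_0$ large proves the lemma.
\end{proof}

On $E_-$ we have $e\equiv0$, so $v\equiv0$ by uniqueness. To study $E_+$, add $W^3$ to $\mathscr F_0$ and \emph{condition on $E_+$}. Then $W^4$ remains a white noise, and all moment bounds persist by Lemma~\ref{lem:events}. Moreover, $e\ge\epsilon:=1/L$ on a fixed neighborhood of $(1,0)$. Fix a smooth $\Psi$ with compact support in that neighborhood and $\int\Psi^2=1$. Let $a=(\G_\rho f)^2$ and $K=10^4$.

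\begin{proposition}\label{prop:active}
Conditionally on $E_+$, we have $\liminf_{\rho\to0}\int\Psi^2\,\E a\ge K$.
\end{proposition}

\begin{proof}
Call a quantity \emph{negligible} if it is $O(L^{-j})$ for every $j$. Let $P$ have density $\Psi^2$. We must bound $\E a(P)$ from below.

\emph{Step 1: a quantitative form of \eqref{weak}.} Consider the martingale
\[
X^{t,x}_q=\G_{\rho^q}v_{t-\tau(q)}(x)=\gamma\int_0^{t-\tau(q)}\!\!\int\G_\rho[G_{t-s+\rho}(x-\cdot)f_s](y)\,W^4(\dn s,\dn y).
\]
Since $\G_\rho$ contracts $L^2$, the proof of Lemma~\ref{lem:basic} applies to $X$, for every $\ell$. By \eqref{kernel}, the difference $\G_\rho[G_r(x-\cdot)f_s]-G_r(x-\cdot)\G_\rho f_s$ has norm at most $C\sqrt\rho/r$ in $L^2(\Omega\times\R^2)$. Hence
\[
\E\big|\dn[X^{t,x}]_q/\dn q-\kappa\,\G_{\rho^q/2}a_{t-\tau(q)}(x)\big|\le C\rho^{(1-q)/2}.
\]
Let $n=\lfloor L^{1/2}\rfloor$, $\delta=1/(4n)$, $q_k=1/4+k\delta$, and $x_k=X^P_{q_k}$ for $0\le k\le n$. Let $\Theta\ge0$ be a function of $(x_0,\dots,x_k)$ whose supremum and Lipschitz constant are at most $L^C$. For $p\in[q_k+\delta/2,q_{k+1}]$, \eqref{slow} shows that the error in \eqref{shift} is at most $L^{C'}\rho^{\delta/4}$, which is negligible. We discard the quadratic variation over $[q_k,q_k+\delta/2]$ and obtain
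\begin{equation}\label{lower}
\E[\Theta\,(x_{k+1}-x_k)^2]\ge\tfrac{\delta}{3}\,\E[\Theta\,a(P)]-\text{negligible}.
\end{equation}

\emph{Step 2: convex barriers.} For $0<\mu\le\lambda\le1$, let
\[
h(b)=K(\mu^2+b^2)R(b)^{-\theta},\qquad R(b)=\lambda^2+b^2.
\]
Differentiating twice gives $h''\ge K(2-10\theta)R^{-\theta}=KR^{-\theta}$. If $|y|\le\lambda$, then $R(b+y)\le3R(b)$. Therefore
\begin{equation}\label{taylor}
h(b+y)\ge h(b)+h'(b)y+\tfrac K3R(b)^{-\theta}y^2\mathbf1_{|y|\le\lambda}.
\end{equation}
Put $\lambda_*=(\log L)^{-5}$, and move $(\mu,\lambda)$ along the polygonal path
\[
(\epsilon,1)\to(\epsilon,\lambda_*)\to(\lambda_*,\lambda_*)\to(1,1).
\]
Measure length by $\dn s=\lambda^{2\theta}(|\dn\log\mu^2|+|\dn\log\lambda^2|)$. Since $\lambda_*^{2\theta}=1/\log L$, the three legs have lengths at most $10$, $2$, and $20$. Also,
\[
\frac{\mu^2}{\mu^2+b^2}\le\frac{\lambda^2}{R}\le\lambda^{2\theta}R^{-\theta},\qquad\text{so}\qquad|\dn\log h(b)|\le R(b)^{-\theta}\dd s.
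\]
Cut the path into $n$ arcs of equal length, which is at most $128\delta$. Label the functions at their endpoints $h_n,h_{n-1},\dots,h_0$ in order, and likewise $R_k$. Thus
\[
h_n(b)=K(\epsilon^2+b^2)\jb b^{-2\theta}\quad\text{and}\quad h_0\ge K.
\]
Define $c_k=\frac{K\delta}{9}R_{k+1}^{-\theta}$, so $c_k\le C\delta\log L=o(1)$. On each arc $\log\lambda$ varies by $o(1)$. Hence $\log(h_k/h_{k+1})\le256\delta R_{k+1}^{-\theta}\le c_k$, and
\begin{equation}\label{sub}
h_k\le h_{k+1}/(1-c_k).
\end{equation}

\emph{Step 3: iteration.} Let $\Theta_0=1$ and $\Theta_{k+1}=\Theta_k/(1-c_k(x_k))$. Then $\Theta_{k+1}$ is a function of $(x_0,\dots,x_k)$, bounded by $\exp(Cn\delta\log L)\le L^C$. Its Lipschitz constant obeys a bound of the same form. Set
\[
S_k=\E\big[\Theta_k\big(a(P)-h_k(x_k)\big)\big].
\]
We have $\|x_{k+1}-x_k\|_\ell\le C_\ell L^{-1/4}$ for all $\ell$, and $\lambda\ge\lambda_*$. So removing the indicator in \eqref{taylor} has negligible cost. Apply \eqref{taylor} to $h_{k+1}$, use the martingale property, and apply \eqref{lower} with $\Theta=\Theta_{k+1}R_{k+1}(x_k)^{-\theta}$. Up to negligible errors, uniform in $k$,
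\[
S_{k+1}\le\E\big[\Theta_{k+1}\big((1-c_k(x_k))\,a(P)-h_{k+1}(x_k)\big)\big]\le S_k,
\]
where the last inequality is \eqref{sub}. Hence $\E a(P)-K\ge S_0\ge S_n-o(1)$.

\emph{Step 4: the finest scale.} Let $b=X_1^P=\G_\rho v(P)$. Convexity of $h_n$ gives $S_n\ge\E[\Theta_n(a(P)-h_n(b))]$. For all $b'\in\R$ and $j\ge1$,
\[
\jb{b'}^{-\theta}\ge\jb b^{-\theta}(1+|b'-b|)^{-\theta}\ge\jb b^{-\theta}\big(\tfrac12-|b'-b|^j\big).
\]
Take $b'=v_T(y)$ and average against $G_\rho(\xi-y)$. The region where $e<\epsilon$ has negligible weight, and $b'\mapsto(\epsilon^2+b'^2)^{1/2}$ is convex. Thus, up to an error that is negligible in $L^2$,
\[
\G_\rho f(P)\ge h_n(b)^{1/2}-200\,\G_\rho\big[\jb v\,|v-b|^j\big](P).
\]
By \eqref{incr}, the last term is $O(\gamma^j)$ in $L^2$. Since $j$ is arbitrary, $\E(h_n(b)-a(P))_+$ is negligible. As $\Theta_n\le L^C$, we conclude that $S_n\ge-o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
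Let $\psi$ have fourth component $-(\partial_t+\frac12\Delta)\Psi$ and its other components zero. Stochastic Fubini gives
\[
\Xi=\int\G_\rho[\Psi_sf_s](y)\,W^4(\dn s,\dn y).
\]
So $\Xi$ has bounded fourth moments, and is tight. It vanishes on $E_-$. Conditionally on $E_+$, its second moment is $\int\Psi^2\,\E a+o(1)$, which is at least $K-o(1)$ by Proposition~\ref{prop:active}. The Paley--Zygmund inequality and Lemma~\ref{lem:events} give the two lower bounds. They pass to any weak limit, because $\{0\}$ and $\{x:|x|\ge1\}$ are closed. No Gaussian law satisfies both.
\end{proof}

\end{document}
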